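\documentclass[12pt]{amsart}
\usepackage{amssymb,array,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\fN}{{\mathfrak N}}
\newcommand{\NH}{{\mathfrak N}_H({\mathfrak m})}
\newcommand{\co}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\md}{/\!\!/}
\newcommand{\dif}{\operatorname{def}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ap}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\esi}{\varepsilon}
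\newcommand{\rA}{\mathsf A}
\newcommand{\rB}{\mathsf B}
\newcommand{\rC}{\mathsf C}
\newcommand{\rD}{\mathsf D}
\newcommand{\rE}{\mathsf E}
\newcommand{\rF}{\mathsf F}
\newcommand{\rG}{\mathsf G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The dimension of the nullcone for coisotropy representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/H$ be an affine homogeneous space of a reductive group, $c$ its complexity, and $\me=\h^\perp$.
Panyushev proved that the nullcone $\NH$ has codimension at least $c$ in the variety of nilpotent
elements of $\me$, and that codimension $c$ forces $\h$ to contain a regular semisimple element of $\g$.
We raise the bound to $c+\delta$, where $\delta$ is the number of positive roots of $\g$ vanishing on a
Cartan subalgebra of $\h$. The new bound is exact if $\h$ contains no root space of $\g$. We then compute
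the codimension for {\it every\/} $\h$ containing a regular semisimple element. For simple $G$ it equals
$c$, apart from nine series and six isolated pairs, where it is $c+1$, $c+2$, or $c+3$. This determines,
for all reductive $G$, the spaces that attain Panyushev's bound.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
This article concerns the dimension of the nullcone in the coisotropy representation of an affine
homogeneous space. We work over $\BC$. Groups are algebraic, and gothic letters stand for their Lie
algebras. Let $G$ be a connected reductive group and $H\subset G$ a reductive subgroup. The quantities
studied below depend only on the identity component $H^o$, so we take $H$ connected. Fix maximal tori
$T_H\subset T$ of $H$ and $G$. We write $B\supset U$ for a Borel subgroup of $G$ and its unipotent
radical, and $B_K\supset U_K$ for those of another reductive group $K$.

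An invariant form identifies $\g$ with $\g^*$ and gives $\g=\h\oplus\me$, where $\me=\h^\perp$. Let $c$
and $r$ be the complexity and the rank of $G/H$, let $\pi:\me\to\me\md H$ be the quotient morphism, and
let $\NH=\pi^{-1}(\pi(0))$ be the nullcone. The {\it defect\/} $\dif\NH$ is the amount by which
$\dim\NH$ exceeds the dimension of a general fibre of $\pi$. In \cite{P24}, Panyushev compares $\NH$ with
the nilpotent cone $\fN_G(\g)$ and obtains the following.

\textbullet\ \ The variety $\me\cap\fN_G(\g)$ has pure dimension $\dim\me-r$, whereas
$\dim\NH\le\dim\me-c-r$. The two varieties coincide precisely when $c=0$
\cite[Theorem\,2.3, Prop.\,2.5]{P24}. The inequality amounts to $\dif\NH\le c$ and goes back to \cite{P95}.

\textbullet\ \ If $\dif\NH=c$, then $H$ is {\it $s$-regular}, that is, some regular semisimple element of
$\g$ lies in $\h$ \cite[Theorem\,2.7]{P24}. The converse fails for $SO_{2n+1}/SL_n$.

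Our aim is to find the {\it excess}
\[
   e=e(G/H):=c-\dif\NH=\dim\me-c-r-\dim\NH .
\]
The codimension of $\NH$ in $\me\cap\fN_G(\g)$ equals $c+e$. Put
$\delta=\frac12(\dim\g^{T_H}-\rk\g)$, so that $s$-regularity means $\delta=0$. The above results say
that $e\ge0$, and that $e=0$ implies $\delta=0$.

After the preliminaries of Section~\ref{sect:gen}, we relate $\NH$ to nilpotent orbits in
Section~\ref{sect:orb}.
\\ \indent {\bf --}\ \ One always has $e\ge\delta$. If $\h$ contains no root space of $\g$, then
$e=\delta$ (Theorem~\ref{thm:delta}).
\\ \indent {\bf --}\ \ The tool is the formula $\dim\NH=\frac12\max\{\dim G{\cdot}x\mid x\in\NH\}$
(Theorem~\ref{thm:lagr}).

Section~\ref{sect:comb} solves a problem on Weyl chambers to which this formula leads. In
Section~\ref{sect:simple}, the solution yields our main result.
\\ \indent {\bf --}\ \ {\it If\/ $G$ is simple and $H$ is $s$-regular}, then $e=0$ unless $(\g,\h)$
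occurs in Table~\ref{tab:main}, which also gives the value of $e$ (Theorem~\ref{thm:main}).

In Section~\ref{sect:red}, we compute $e$ for the $s$-regular subgroups of an arbitrary reductive group
(Theorem~\ref{thm:red}). Thus the necessary condition for $\dif\NH=c$ found in \cite{P24} is replaced by
a necessary and sufficient one. If $\delta>0$ and $\h$ contains root spaces, then we have
Theorems~\ref{thm:lagr} and \ref{thm:delta}, but no closed expression for $e$.

Some ingredients come from earlier work. That $\NH$ meets nilpotent orbits in isotropic subvarieties is
due to Petukhov~\cite[Theorem\,2]{Pe}, and Theorem~\ref{thm:lagr} only adds a standard dimension estimate
to this. For symmetric varieties, it is contained in~\cite{KR}. Theorem~\ref{thm:delta} sharpens, in our
setting, the bound of Schwarz \cite[Prop.\,2.10]{S78b}, and its equality case is a variant of a theorem of
Richardson \cite[Theorem\,7.3]{R}. The test by simple roots in Proposition~\ref{prop:crit} is familiar for
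symmetric pairs, cf.~\cite{V}. For standard facts of invariant theory, see~\cite{VP}.

\section{Generalities on affine homogeneous spaces and nullcones}
\label{sect:gen}

\subsection{The generic stabiliser}
Let $S$ be a generic stabiliser for $(H:\me)$. By \cite{P90,Kn} (see also \cite[Sections\,1,\,2]{P24}),
$S$ is reductive, $[\es,\es]$ is the derived algebra of a Levi subalgebra of $\g$, and
\begin{equation}  \label{eq:basic}
 \dim\me\md H=\dim\me-\dim H+\dim S=2c+r,\quad \rk G-\rk S=\dim\overline{G{\cdot}\me}\md G=r .
\end{equation}
Set $d=\dim\me-c-r$. Then $e=d-\dim\NH$ and $0\le e\le c$. From \eqref{eq:basic} one gets
\begin{equation}  \label{eq:d}
   d=\dim U-\dim U_S,\qquad c=\dim U+\dim B_S-\dim H .
\end{equation}

\begin{lm}   \label{lm:2d}
One has $\max_{x\in\me}\dim G{\cdot}x=2d$. In particular, $S^o$ is a torus if and only if\/ $\me$ contains
a regular element of\/ $\g$.
\end{lm}
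\begin{proof}
For general $x\in\me$, the tangent space to $\overline{G{\cdot}\me}$ at $x$ is $\me+[\g,x]=(\h^x)^\perp$.
Each fibre of $\g\to\g\md G$ has finitely many orbits. Hence $\dim G{\cdot}x=\dim G-\dim S-r=2d$.
\end{proof}

As an $\es$-module, $\me$ is the sum of $\h/\es$ and a trivial module. So the Killing forms satisfy
$\kappa_\es=2\kappa_\h-\kappa_\g$ on $\es$. This gives the test of \cite{AVE}:
\begin{equation}  \label{eq:ave}
\text{if $2\kappa_\h(\xi,\xi)\le\kappa_\g(\xi,\xi)$ for all coweights $\xi$ of $T_H$, then $S^o$ is a torus.}
\end{equation}

\subsection{The Hilbert--Mumford criterion}
A rational coweight $\ga$ of $T_H$ is {\it generic\/} if no nonzero $T_H$-weight of $\g$ vanishes on it.
Such a $\ga$ defines a parabolic subgroup $P\subset G$ with Levi subalgebra $\g^{T_H}$ and nilradical
$\n=\ut_H\oplus\me_\ga$. Here $B_H=H\cap P$, and $\me_\ga$ is the sum of the $\ga$-positive weight spaces
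of $\me$. The nullcone is the union of the finitely many closed irreducible sets $H{\cdot}\me_\ga$. Put
\[
   f(\ga)=\dim\{hB_H\in H/B_H\mid h^{-1}x\in\me_\ga\}\quad\text{for general $x\in\me_\ga$}.
\]
This is the dimension of a general fibre of $H\times_{B_H}\me_\ga\to H{\cdot}\me_\ga$. The source has
dimension $\dim\n=\dim U-\delta$, whence
\begin{equation}  \label{eq:f}
    e=\delta+\min\nolimits_\ga f(\ga)-\dim U_S .
\end{equation}
The number $f(\ga)$ makes sense for any $H$-module, and it cannot grow when a summand is added.

There is a compact real form of $\g$ whose conjugation $\tau$ preserves $\h$, $\te_H$, and $\me$. Since
$\tau(\me_\ga)=\me_{-\ga}$, we have $f(-\ga)=f(\ga)$.

\subsection{Complexity at most one}   \label{subs:c1}
If $c=0$, then $e=0$. For simple $G$, the spherical pairs are listed in \cite{Kr} and the pairs with
$c=1$ in \cite[Table\,1]{P92}. By \cite[Theorem\,4.3]{P24} and its proof, if $G$ is simple and $c=1$, then
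$e=1$ exactly when $\BC[\me]^H$ is a polynomial algebra, and this happens only for semisimple $H$. We use
this for five pairs of complexity one. The pairs
\begin{equation}  \label{eq:c1}
 (\gt{so}_{4m},\gt{sl}_{2m}),\quad(\gt{so}_{10},\gt{spin}_7),\quad(\rF_4,\rD_4),\quad(\rE_7,\rE_6)
\end{equation}
have polynomial algebras of invariants \cite{S78a}, so $e=1$. For $(\rE_6,\rB_4\oplus\te_1)$, where
$\te_1$ is a one-dimensional centre, $e=0$.

\section{The nullcone and nilpotent orbits}
\label{sect:orb}

\noindent
If $\co\subset\g$ is a nilpotent orbit, then every subvariety of $\co\cap\ut$ is isotropic for the
symplectic form $\omega$ of $\co$, see \cite[Theorem\,3.3.7, Prop.\,1.3.30]{CG}.

\begin{lm}[cf.~\cite{Pe}]   \label{lm:iso}
Let $\gt v$ be a linear subspace of\/ $\me\cap\ut$, and $\co$ the nilpotent orbit that meets $\gt v$ in a
dense subset. Then $\overline{H{\cdot}\gt v}\cap\co$ is isotropic, and\/
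$\dim H{\cdot}\gt v\le\frac12\dim\co\le d$.
\end{lm}
\begin{proof}
At a general $x\in\gt v$, the tangent space to $\overline{H{\cdot}\gt v}$ is $[\h,x]+\gt v\subset\me$. The
subspace $\gt v$ is isotropic. If $\xi\in\h$ and $v\in\me\cap[\g,x]$, then
$\omega_x([\xi,x],v)=\pm(\xi,v)=0$. The last inequality is Lemma~\ref{lm:2d}.
\end{proof}

\begin{thm}   \label{thm:lagr}
Each irreducible component of\/ $\NH$ is the closure of a Lagrangian subvariety of a nilpotent orbit.
Consequently, $\dim\NH=\frac12\max\{\dim G{\cdot}x\mid x\in\NH\}$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lm:iso} to $\gt v=\me_\ga$. The fibres of $G\times_P\n\to\g$ over $\co$ have dimension
$\dim\n+\dim(\co\cap\n)-\dim\co\le\dim\n-\frac12\dim\co$. As $H\times_{B_H}\me_\ga$ embeds in
$G\times_P\n$, this also bounds $f(\ga)$. Thus $\dim H{\cdot}\me_\ga=\dim\n-f(\ga)\ge\frac12\dim\co$.
\end{proof}

\begin{cl}   \label{cl:mono}
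If $H\subset H'$ are reductive subgroups of $G$ of the same rank and $\me'=(\h')^\perp$, then
$\dim\NH\ge\dim\fN_{H'}(\me')$.
\end{cl}
\begin{proof}
Indeed, $\me'_\ga\subset\me_\ga$ for every generic $\ga$.
\end{proof}

\begin{thm}   \label{thm:delta}
For any affine $G/H$, one has $e\ge\delta$, that is, $\dif\NH\le c-\delta$. If\/ $\h$ contains no root
space of $(\g,T)$, then $e=\delta$ and $S^o$ is a torus.
\end{thm}
\begin{proof}
1. Let $\ga$ be generic and $\ut_0$ the nilradical of a Borel subalgebra of
$\g^{T_H}=\te_H\oplus\me^{T_H}$. Then $\ut_0\subset\me^{T_H}$ and $\dim\ut_0=\delta$. Taking
$\ut=\ut_0\oplus\n$ in Lemma~\ref{lm:iso}, we see that $X=H{\cdot}(\ut_0\oplus\me_\ga)$ has dimension at
most $d$.

A $T_H$-fixed vector has a closed $H$-orbit. Hence $\me^{T_H}\cap\NH=\{0\}$, and $\pi$ is finite on
$\me^{T_H}$. Since $\pi(y+x)=\pi(y)$ for $y\in\ut_0$ and $x\in\me_\ga$, we get $\dim\pi(X)=\delta$. The
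fibre of $\pi|_X$ over $\pi(y)$ contains $H{\cdot}(y+\me_\ga)$. The generic rank of the map
$H\times\me_\ga\to\me$, $(h,x)\mapsto h(ty+x)$, is the same for all $t\ne0$, and it can only drop at
$t=0$. Therefore $\dim H{\cdot}(y+\me_\ga)\ge\dim H{\cdot}\me_\ga$. It follows that
$\delta+\dim H{\cdot}\me_\ga\le\dim X\le d$.

2. If a root $\ap$ of $\h$ is not a weight of $\me$, then the root space $\h_\ap$ is a whole
$T_H$-weight space of $\g$. It is then $T$-stable, hence a root space of $\g$. So, under the second
hypothesis, all roots of $\h$ are weights of $\me$. By $\gt{sl}_2$-theory, a general $y\in\me^{T_H}$
satisfies $[\h_\ap,y]\ne0$ for all $\ap$. The space $[\h,y]+\me_\ga$ then has dimension
$\dim U_H+\dim\me_\ga=\dim U-\delta$. Thus $H{\cdot}(y+\me_\ga)$, which lies in one fibre of $\pi$, has at
least this dimension. No fibre is larger than the nullcone, so
\[
  \dim U-\delta\le\dim\NH\le\dim U-\dim U_S-\delta . \qedhere
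\]
\end{proof}

\subsection{The root subsystem of an $s$-regular subgroup}   \label{subs:psi}
Let $G$ be semisimple and $H$ $s$-regular, so that $T$ is the centraliser of $T_H$. Let $\Delta$ be the
root system of $(\g,T)$, and $E\subset\BR\Delta$ the real span of the coweights of $T_H$. Put
\[
     \Psi=\{\ap\in\Delta\mid \g_\ap\subset\h\} .
\]
As $\tau(\g_\ap)=\g_{-\ap}$, this is a closed root subsystem, and $\Psi\subset E$. It is stable under the
Weyl group of $H$. Hence a simple ideal of $\h$ contributes to $\Psi$ all its roots, its long roots only,
or nothing. In other words, the irreducible components of $\Psi$ correspond to ideals of $\h$, up to the
{\it enlargements}
\begin{equation}  \label{eq:enl}
   \rD_m\subset\rB_m,\qquad m\rA_1\subset\rC_m,\qquad \rA_2\subset\rG_2,\qquad \rD_4\subset\rF_4 .
\end{equation}
We say that $\ga\in\BR\Delta$ {\it avoids\/} $\Psi$ if $\ga$ is regular and no simple root of the positive
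system defined by $\ga$ belongs to $\Psi$.

\begin{prop}   \label{prop:crit}
If some vector of $E$ avoids $\Psi$, then $e=0$ and $S^o$ is a torus. If no vector of $E$ avoids $\Psi$
and $S^o$ is a torus, then $e\ge1$.
\end{prop}
\begin{proof}
Let $\ga\in E$ be rational and regular, and $\ap$ a positive root. The $\ap$-coordinate is given by
pairing with $\g_{-\ap}$. It vanishes on $\me_\ga$ if and only if it vanishes on $\me$, that is, if and
only if $\ap\in\Psi$. An element of $\ut$ is regular exactly when its simple root coordinates are all
nonzero. So $\me_\ga$ contains a regular nilpotent element if and only if $\ga$ avoids $\Psi$. Now use
Theorem~\ref{thm:lagr} and Lemma~\ref{lm:2d}.
\end{proof}

\section{On Weyl chambers that avoid a root subsystem}
\label{sect:comb}

\noindent
All subsystems in this section are closed. Call $\Psi\subset\Delta$ {\it good\/} if, for every regular
$z$, the affine space $z+\BR\Psi$ contains a vector avoiding $\Psi$. The avoiding vectors form an open
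set, stable under $\BR^\times$. We use three rules.
\begin{itemize}
\item[(R1)] If $\Psi$ is good in a subsystem $\Delta'\subset\Delta$, then it is good in $\Delta$.
\item[(R2)] Let $\Psi\subset\Psi'$ with $\Psi'$ good. If $\BR\Psi=\BR\Psi'$, or if $\Psi^\perp$ is a line
containing a root, then $\Psi$ is good.
\item[(R3)] If $\Delta$ is of type $\rE$, $\ap\in\Delta$, and $\Psi$ is good in $\Delta\cap\ap^\perp$,
then $\Psi\cup\{\pm\ap\}$ is good in $\Delta$.
\end{itemize}
Rule (R1) holds because a sum of two positive roots of $\Delta'$ is not simple in $\Delta$. The first
case of (R2) is clear, and in the second a multiple of any regular vector lies in $z+\BR\Psi$. For (R3),
add a large multiple of $\ap$, and note that $\ap$ is a sum of two roots forming acute angles with $\ap$.

\subsection{Classical root systems}
A subsystem of $\rA_{n-1}$ corresponds to a partition of the $n$ coordinates into {\it blocks}, and
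$z+\BR\Psi$ is obtained by prescribing the sum over each block. Order the coordinates by their values. The
gap between two neighbours is {\it bad\/} if they lie in one block. A regular vector avoids $\Psi$ if and
only if it has no bad gaps.

\begin{lm}   \label{lm:A}
Let $\Delta=\rA_{n-1}$, and let all blocks have size at most $(n+1)/2$. Then $z+\BR\Psi$ contains no
avoiding vector if and only if $z\in\BR\Psi$ and the sizes are $(k,k)$ or $(2,\dots,2)$.
\end{lm}
\begin{proof}
Begin with all blocks of size one, or with a smallest block if there are none. Add the other blocks in
increasing order of size, as follows. Suppose that $N$ coordinates have been placed, with $b$ bad gaps,
and that the new block has size $a$. Put $a-2$ new coordinates into distinct gaps as far as possible,
taking the bad gaps first. Put the last two far above and far below all the others, so as to obtain the
prescribed sum. The number of bad gaps becomes $\max(b-a+2,0)$ if $a\le N+1$, and $a-1-N\le a-2$
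otherwise. For the last block, $a\le N+1$. Hence we end with no bad gaps, provided that $b\le a-2$ at some
step.

This holds at the first step, unless the two smallest blocks have the same size $\ge2$. In that case these
two blocks leave $b=1$, and any further block of size $\ge3$ will do. There remain the sizes $(k,k)$ and
$(2,\dots,2)$. If two blocks have different sums, begin by interlacing them. If all sums are equal, then
two blocks of equal size cannot interlace, and blocks of size two are nested; so a bad gap is unavoidable.
\end{proof}

Now let $\Delta$ be $\rB_n$, $\rC_n$ ($n\ge2$), or $\rD_n$ ($n\ge4$). After changing signs of coordinates,
$\Psi$ is given by a partition into {\it linear\/} blocks, which carry the roots $\esi_i-\esi_j$, and
{\it quadratic\/} blocks. A quadratic block of size $q$ carries $\rC_q$ in type $\rC$, and $\rD_q$
($q\ge2$) in types $\rB$ and $\rD$; in type $\rB$, one block may carry $\rB_q$ instead. The space
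$z+\BR\Psi$ is obtained by prescribing the sums over the linear blocks.

Order the coordinates by decreasing absolute value. A gap is {\it bad\/} if the two neighbours lie in one
quadratic block, or lie in one linear block and have the same sign. In type $\rD$, the last gap is bad
whenever the neighbours lie in one block. A regular vector avoids $\Psi$ if and only if it has no bad gaps
and its last coordinate is not in a block carrying $\rB_q$ or $\rC_q$.

\begin{lm}   \label{lm:BCD}
Suppose that all quadratic blocks have size at most $n/2$. In type $\rD$, allow also the size $(n+1)/2$
when there is no block of size one. Let $\sigma$ be the sum of the coordinates of $z$ over a largest
block. Then $z+\BR\Psi$ contains no avoiding vector exactly in the following cases:
\begin{itemize}
\item[\sf (a)] type $\rC$, all blocks quadratic;
\item[\sf (b)] type $\rB$ or $\rC$, a linear block of size $n$, and $\sigma=0$;
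\item[\sf (c)] type $\rD$, a linear block of size $n$;
\item[\sf (d)] type $\rD$, a linear block of size $n-1$, $\sigma=0$, and either $n$ is odd or the
remaining coordinate $y$ of $z$ is zero.
\end{itemize}
\end{lm}
\begin{proof}
1. We first place the linear blocks. Those of size one are prescribed. A block of size two has sum
$s\ne0$, since $z$ is regular. Give it the coordinates $\pm(R+|s|,-R)$, where the numbers $R$ for different
blocks are large and nearly equal. Call a linear block {\it big\/} if its size is at least $3$. In a big
block, choose all but two coordinates freely, with alternating signs. Let the last two be huge and of
opposite signs, so as to obtain the prescribed sum. The huge pairs of different blocks are put on different
scales, in any order. Only the gap below the lowest huge pair and, in type $\rD$, the last gap can be bad.

2. Suppose that there are $Q>0$ quadratic and $l=n-Q$ linear coordinates, and let $q$ be the largest size
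of a quadratic block. Regard the quadratic blocks as letters. If $l=0$, then the letters can be arranged
with no equal neighbours, even cyclically if $2q\le n$. In type $\rB$, rotate this arrangement so that it
does not end in the block $\rB_q$. Only case {\sf (a)} is left.

Let $l>0$. For any $j$ with $\max(1,2q-Q)\le j\le Q$, the letters can be arranged in $j$ nonempty words
with no equal neighbours. If $2q\le n$, take $j=\min(Q,l)$, and insert these words immediately above $j$
distinct linear coordinates, filling the bad gaps first. This removes all bad gaps, because $Q\ge2$ in type
$\rD$. If $2q=n+1$, then we may assume that no linear coordinate is zero. Take $j=l+1$, and use also the
place below the last linear coordinate.

3. Suppose that $Q=0$. If there is no big block, then step~1 leaves no bad gap. If there are at least two
big blocks, let the two smallest nonzero coordinates be free coordinates of different blocks, and choose the
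lowest huge pair outside the block of the coordinate just below it. If there is one big block and at least
two other coordinates, put all free coordinates between the two smallest of the others. In types $\rB$ and
$\rC$, one other coordinate suffices, since it is nonzero and the free coordinates can be put below it.

4. A block of size $n$ is impossible in type $\rD$. In types $\rB$ and $\rC$, its signs must alternate,
which can be achieved if and only if $\sigma\ne0$.

Finally, take a block of size $n-1$ in type $\rD$. The coordinate $y$ must be last or last but one, and the
signs above it must alternate. An alternating sum of decreasing numbers greater than $|y|$ has an arbitrary
positive absolute value if the number of terms is even, and an arbitrary absolute value greater than $|y|$
if it is odd. For odd $n$, either position of $y$ therefore yields exactly the values $\sigma\ne0$. For even
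$n$, we obtain all $\sigma$ if $y\ne0$, and all $\sigma\ne0$ if $y=0$.
\end{proof}

\subsection{Exceptional root systems}
For $\Psi=\rD_4$ in $\rE_6$, the other roots are $\nu\pm a_i$ ($i=1,2,3$). Here $\nu$ runs over the
weights of the $i$-th $8$-dimensional module, $a_i\in\Psi^\perp$, and $a_1+a_2+a_3=0$.

\begin{lm}   \label{lm:D4}
For $\Psi=\rD_4$ in $\rE_6$, the space $z+\BR\Psi$ contains an avoiding vector if and only if the three
numbers $b_i=|(z,a_i)|$ are nonzero. In $\rE_7$, the subsystem $\rD_4$ is good.
\end{lm}
\begin{proof}
Let $p_0,\dots,p_3>0$ be the values of $\ga\in z+\BR\Psi$ on the simple roots of $\Psi$, with $p_0$ at the
central node. For $\{i,j,k\}=\{1,2,3\}$, put $s_i=(p_j+p_k)/2$. The weights of the $i$-th module take the
values
\[
  \pm(p_j-p_k)/2,\quad \pm s_i,\quad \pm(s_i+p_0),\quad \pm(s_i+p_0+p_i) .
\]
Say that $b_i$ {\it splits\/} a simple root of $\Psi$ if $b_i$ lies between the values of two of these
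weights that differ by that root. A regular $\ga$ avoids $\Psi$ if and only if all four simple roots are
split. The number $b_i$ splits $p_0$ if $s_i<b_i<s_i+p_0$, splits $p_i$ if $s_i+p_0<b_i<s_i+p_0+p_i$, and
splits $p_j$ if $|2b_i-p_k|<p_j$. There are no other splittings.

Suppose that $b_3=0$, so that $b_1=b_2$. Then $b_3$ splits only the larger of $p_1,p_2$. If $\ga$ avoids
$\Psi$, then one of the other two numbers, say $b_1$, splits $p_0$ and nothing else. So $b_2$ has to split
two roots, necessarily $p_1$ and $p_3$. Then $s_1<b_1=b_2<s_2$. Hence $p_2<p_1$ and $p_2$ is not split, a
contradiction.

Suppose that all $b_i$ are positive. After renumbering, $|b_2-b_3|<b_1$. Take $p_1=b_2+b_3$, take
$p_2,p_3$ slightly greater than $|b_2-b_3|$, and take $p_0$ large. Then all four roots are split.

In $\rE_7$, the roots orthogonal to $\rD_4$ take nonzero values $\pm2t_1,\pm2t_2,\pm2t_3$ on $z$, and the
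$i$-th module occurs with the shifts $\pm t_j\pm t_k$. The last construction applies with
$b_i=|t_j|+|t_k|$.
\end{proof}

\begin{prop}   \label{prop:exc}
A proper subsystem $\Psi$ of an exceptional root system $\Delta$ is good, unless $(\Delta,\Psi)$ is one of
\begin{gather*}
 (\rG_2,\rA_2),\ (\rF_4,\rB_4),\ (\rF_4,\rD_4),\ (\rE_6,\rD_4),\ (\rE_6,\rD_5),\\
 (\rE_7,\rE_6),\ (\rE_7,\rD_6),\ (\rE_7,\rD_6{+}\rA_1),\ (\rE_8,\rE_7),\ (\rE_8,\rE_7{+}\rA_1).
\end{gather*}
\end{prop}
\begin{proof}
We use the lists of subsystems in \cite{D} and the simple roots $\ap_i$ of \cite{Bo}. A tilde marks short
roots.

1. {\it A test for Levi subsystems.} Let $\Psi=\Delta\cap F^\perp$, where $F=\Psi^\perp$, and suppose that
no $\ap_i$ is orthogonal to $F$. Then all strictly dominant vectors avoid $\Psi$. By duality of cones, such
a vector exists in $z+\BR\Psi$ if and only if $z$ is positive on $K\setminus\{0\}$, where
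$K=F\cap\sum\BR_{\ge0}\ap_i$. Reflections in the roots lying in $F$ fix $\Psi$, so we may assume that $z$
is positive on the positive roots in $F$. Thus $\Psi$ is good if $K$ is zero or is generated by roots.

Table~\ref{tab:F} lists suitable spaces $F$. In type $\rE$, we put $\beta=\ap_2+\ap_3+\ap_4+\ap_5$. The
products of this root with $\ap_1,\dots,\ap_6$ are $-1,1,1,-1,1,-1$. The vectors
\[
 \lambda=\tfrac13(\ap_1+2\ap_3+\ap_5-\ap_6)\quad\text{and}\quad \mu=\tfrac12(\ap_2+\ap_5+\ap_7)
\]
are conjugate to minuscule weights of $\rE_6$ and $\rE_7$, and $(\lambda,\beta)=(\mu,\beta)=1$. In
$\rF_4$, we put $\eta=\ap_1+\ap_2+2\ap_3$ and $\eta'=\ap_2+2\ap_3+2\ap_4$.

\begin{table}[ht]
\caption{Levi subsystems and bases of $F=\Psi^\perp$}   \label{tab:F}
\centering\small
$\begin{array}{c|c|c||c|c|c}
\Delta&\Psi&F&\Delta&\Psi&F\\ \hline
\rF_4&\rC_3&\eta&\rE_7&\rD_4{+}\rA_1&\ap_3+\ap_4,\ \ap_7\\
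&\rB_3&\ap_2+\ap_3+\ap_4&&\rD_5{+}\rA_1&\ap_3+\ap_4-\ap_7\\
&\tilde\rA_2&\eta,\ \eta'&&\rD_5&\beta,\ \mu\\
&\tilde\rA_2{+}\rA_1&\eta-\eta'&&\rA_6&\mu-\ap_1\\ \cline{1-3}
\rE_6&\rA_5&\beta&&\rA_4{+}\rA_2&\mu-\ap_1+\ap_3\\ \cline{4-6}
&2\rA_2&\beta,\ \ap_6&\rE_8&\rE_6&\beta,\ \ap_6+\ap_7\\
&2\rA_2{+}\rA_1&\beta-\ap_6&&\rE_6{+}\rA_1&\beta-\ap_6-\ap_7\\
&\rA_4&\beta,\ \lambda&&\rD_6&\beta,\ \ap_8\\
&\rA_4{+}\rA_1&2\lambda-\beta&&\rD_7&\beta-\ap_8\\ \cline{1-3}
\rE_7&\rA_5''&\beta,\ \ap_6&&\rA_7&\beta+\ap_7-\ap_8\\
&\rA_5{+}\rA_1&\beta-\ap_6&&\rD_5{+}\rA_2&2\ap_3+2\ap_4-\ap_6-\ap_8
\end{array}$
\end{table}

When $\dim F=1$, the given vector is a primitive weight, and its length determines the fundamental weight
conjugate to it. When $\dim F=2$, the basis consists of two roots, or of a root and a minuscule weight. In
both cases this identifies $\Psi$. In every row, no $\ap_i$ is orthogonal to $F$. The coefficients of the
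basis vectors show that $K$ is zero or generated by roots, except for $\rD_5\subset\rE_7$, where $K$ is
generated by $\beta$ and $\mu$. In that case, replacing $z$ by $\pm z$ or $\pm s_\beta z$, we may assume
that $(z,\beta)>0$ and $(z,2\mu-\beta)\ge0$. Then $(z,\mu)>0$. Hence all subsystems in Table~\ref{tab:F}
are good.

2. {\it The other Levi subsystems.} We apply (R1) and Lemma~\ref{lm:BCD} without further mention.

In $\rF_4$, the remaining types $\rA_1$, $\tilde\rA_1$, $\rA_1{+}\tilde\rA_1$, $\rA_2$, $\rB_2$, and
$\rA_2{+}\tilde\rA_1$ are good in $\rB_4$.

In $\rE_6$, the types $\rA_1$, $2\rA_1$, $3\rA_1$, $\rA_2$, $\rA_2{+}\rA_1$, $\rA_2{+}2\rA_1$, and
$\rA_3{+}\rA_1$ are good in $\rD_5$. Realise $\rA_3$ as a linear block of size $4$ in $\rD_5$. Then
$\sigma=(z,\zeta_1+\zeta_2)$, where $\pm\zeta_1,\pm\zeta_2$ are the roots of $\rE_6$ orthogonal to
$\rA_3$. Reflecting $z$ in $\zeta_2$ if necessary, we get $\sigma\ne0$. So $\rA_3$ is good.

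In $\rE_7$, the subsystem $\rD_4$ is good by Lemma~\ref{lm:D4}. The remaining Levi subsystems not
conjugate into $\rE_6$ are $(3\rA_1)''$, $4\rA_1$, $(\rA_3{+}\rA_1)''$, $\rA_3{+}2\rA_1$, and
$\rA_3{+}\rA_2$, which are good in $\rD_6$, and $\rA_2{+}3\rA_1$ and $\rA_3{+}\rA_2{+}\rA_1$, which are
good by (R3).

In $\rE_8$, the remaining Levi subsystems not conjugate into $\rE_7$ are $2\rA_3$, $\rA_4{+}2\rA_1$, and
$\rD_4{+}\rA_2$, which are good in $\rD_7$; $2\rA_2{+}2\rA_1$, $\rA_6{+}\rA_1$, and
$\rA_4{+}\rA_2{+}\rA_1$, which are good by (R3); and $\rA_4{+}\rA_3$, which is good in $\rA_8$ by
Lemma~\ref{lm:A}.

3. {\it Subsystems of full rank.} Here one avoiding vector is enough. For $m\ge2$, the roots of height
divisible by $m$ form a subsystem containing no $\ap_i$. For $m=2$, this gives $\rA_1{+}\tilde\rA_1$,
$\rC_3{+}\rA_1$, $\rA_5{+}\rA_1$, $\rA_7$, $\rD_8$ in $\rG_2$, $\rF_4$, $\rE_6$, $\rE_7$, $\rE_8$. For
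$m=3$, it gives $\rA_2{+}\tilde\rA_2$, $3\rA_2$, $\rA_5{+}\rA_2$, $\rA_8$ in the last four systems. For
$m=5$, it gives $2\rA_4$ in $\rE_8$. The row $\rE_6\subset\rE_8$ of Table~\ref{tab:F} shows that
$\rE_6{+}\rA_2$ is good. By (R2), it remains to treat the maximal subsystems of full rank in $\rB_4$,
$\rD_6{+}\rA_1$, and $\rE_7{+}\rA_1$, and the subsystem $2\rD_2$ of $\rD_4\subset\rF_4$.

In $\rF_4$, the subsystems $\rD_2{+}\rB_2$ and $2\rD_2$ are good in $\rB_4$. The subsystem
$\rD_3{+}\rB_1$ with blocks $\{1,2,4\}$ and $\{3\}$ contains no $\ap_i$.

In $\rE_7$, the subsystem $2\rD_3{+}\rA_1$ is good by (R3). The roots $\beta+\ap_6$, $\ap_3+\ap_4$,
$\ap_6+\ap_7$ are pairwise orthogonal and their half-sum is a weight, so their orthogonal complement is
$\rD_4$. The resulting $\rD_4{+}3\rA_1$ contains no $\ap_i$.

In $\rE_8$, the subsystems $\rA_7{+}\rA_1$ and $\rA_5{+}\rA_2{+}\rA_1$ are good by (R3), and
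$\rD_6{+}2\rA_1$ lies in $\rD_8$.

4. {\it The general case.} In $\rG_2$, a subsystem of rank one is good by (R2). In the other types, let
$\Lambda=\Delta\cap\BR\Psi\ne\Delta$. If $\Lambda$ is good, then so is $\Psi$. Otherwise $\Lambda$ is in
the list, and we may assume that $\Psi\ne\Lambda$. If $\Lambda$ is $\rD_4$, $\rD_5$, or $\rE_6$, then
$\Psi$ is good in $\Lambda$, by Lemma~\ref{lm:BCD} and step~3. If $\Lambda$ is $\rD_6\subset\rE_7$ or
$\rE_7\subset\rE_8$, then $\Psi{+}\rA_1$ is good by step~3, and (R2) applies.
\end{proof}

\section{The defect for $s$-regular subgroups of simple groups}
\label{sect:simple}

\begin{thm}   \label{thm:main}
Let $G$ be simple and $H$ an $s$-regular reductive subgroup. Then
\[
     \dim\NH=\dim\me-c-r-e ,
\]
where $e=0$ unless $(\g,\h)$ is isomorphic to a pair in Table~\ref{tab:main}. For these pairs, $e$ is given
in the last column.
\end{thm}

\begin{table}[ht]
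\caption{The $s$-regular pairs with simple $\g$ and $\dif\NH<c$}   \label{tab:main}
\centering\small
$\begin{array}{r|c|c|l|c}
\text{No.}&\g&\h&\text{conditions}&e\\ \hline
1&\gt{sl}_{2n}&\gt{sl}_n\oplus\gt{sl}_n&n\ge2&1\\
2&\gt{sl}_{2n}&\gt{sp}_{2n_1}\oplus\dots\oplus\gt{sp}_{2n_m}&\sum n_i=n,\ m\ge2&1\\
3&\gt{sp}_{2n}&\gt{sp}_{2n_1}\oplus\dots\oplus\gt{sp}_{2n_m}&\sum n_i=n,\ m\ge3&1\\
4&\gt{sp}_{2n}&\gt{sl}_n&n\ge3&1\\
5&\gt{so}_{2n+1}&\gt{sl}_n&n\ge3&1\\
6&\gt{so}_{2n}&\gt{sl}_n&n\ge4\text{ even}&1\\
7&\gt{so}_{2n}&\gt{sl}_{n-1}&n\ge4&1\\
8&\gt{so}_{2n}&\gt{sl}_{n-1}\oplus\gt{so}_2&n\ge5\text{ odd}&1\\
9&\gt{so}_{2n}&\gt{so}_{2m}\oplus\gt k&4\le n<2m<2n&1\\
10&\gt{so}_{10}&\gt{spin}_7&&1\\
11&\rF_4&\rD_4&&1\\
12&\rE_6&\rD_4\oplus\te_1&&1\\
13&\rE_6&\rB_4&&2\\
14&\rE_6&\rD_4&&3\\
15&\rE_7&\rE_6&&1
\end{array}$
\end{table}

\noindent
The embeddings are the standard ones. In No.\,8, $\h\subset\gt{so}_{2n-2}\oplus\gt{so}_2$ contains the
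second summand. In No.\,9, $\gt k$ is any $s$-regular reductive subalgebra of $\gt{so}_{2n-2m}$ having a
zero weight in $\BC^{2n-2m}$; this means $\gt k=0$ if $m=n-1$. In No.\,12, $\te_1$ is the centraliser of a
subalgebra $\rD_5$ containing $\rD_4$.

We first deal with the subgroups having a large classical factor. Let $G_N$ be one of $SL_N$, $SO_N$,
$Sp_N$. Suppose that a proper reductive subgroup $H\subset G=G_N$ contains a standard subgroup $G_p$ with
$p\ge3$. Choose $p$ maximal and put $k=N-p$. Then $\g_p$ is an ideal of $\h$. Indeed, otherwise the
off-diagonal part of $\h$ would be a nonzero $\g_p$-module on which the form is non-degenerate, and it
would generate a larger standard subalgebra. Thus $H=G_p{\cdot}K$, and $K$ acts on $\BC^k$ with finite
kernel. We call $G_p$ {\it large\/} if $p>k$, or if $p=k$ in the symplectic case. Put $G'=GL_k$ for $SO$
and $Sp$. For $SL$, put $G'=GL_k\times GL_k$, with $K$ mapped diagonally.

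\begin{lm}   \label{lm:large}
If $G_p$ is large, then $e(G/H)\le e(G'/K)$ and $\es\simeq\g_{p-k}\oplus\es'$, where $S'$ is a generic
stabiliser for the coisotropy representation $\me'$ of $G'/K$.
\end{lm}
\begin{proof}
By classical invariant theory, $\me\md G_p$ equals
\[
 \gt{gl}_k\oplus\gt{gl}_k/\gt k,\qquad S^2\BC^k\oplus\gt{so}_k/\gt k,\qquad
 \Lambda^2\BC^k\oplus\gt{sp}_k/\gt k
\]
in the three cases. This is the $K$-module $\me'$. A general fibre of the surjection $\me\to\me'$ is an
orbit $G_p/G_{p-k}$, which gives the formula for $\es$. Since $\me\md H=\me'\md K$, it follows from
\eqref{eq:basic} that $G/H$ and $G'/K$ have the same $r$ and $c$. Finally, $\NH$ is the preimage of
$\fN_K(\me')$. So its codimension $c+r+e(G/H)$ is at most $c+r+e(G'/K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $H\ne G$. Take $\Psi$ and $E$ as in Section~\ref{subs:psi}, and let $z\in E$ be
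general. If $z+\BR\Psi$ contains an avoiding vector, then $e=0$ by Proposition~\ref{prop:crit}. So we only
have to examine the cases left open in Section~\ref{sect:comb}. We shall use the following consequence of
Lemma~\ref{lm:2d}: if $S^o$ is a torus for some reductive $H'\supset H$, then it is a torus for $H$.

\smallskip\noindent
{\bf 1.} {\it $G=SL_N$.} A block of size greater than $(N+1)/2$ yields a large factor. The diagonal
subalgebra $\gt k$ is $s$-regular in $\g'$ and contains no root space. Hence $e=0$, by
Theorem~\ref{thm:delta} and Lemma~\ref{lm:large}.

In the exceptional cases of Lemma~\ref{lm:A}, $E=\BR\Psi$. By \eqref{eq:enl} and inspection of the weights
of $\BC^N$, the pair is No.\,1, No.\,2, or the symmetric pair $(\gt{sl}_{2n},\gt{sp}_{2n})$. For Nos.\,1
and 2, $S^o$ is a torus by \eqref{eq:ave}, since the Killing forms of $\gt{sl}_q$ and $\gt{sp}_{2q}$ are
$2q$ and $2q+2$ times the trace form. Thus $e\ge1$. In No.\,1, $H$ has codimension one in a symmetric
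subgroup, so $e\le c\le1$.

In No.\,2, let $v_n,\dots,v_1,v_{-1},\dots,v_{-n}$ be a weight basis, in decreasing order of
$\ga$-weights. Choose $\ga$ so that $v_1$ and $v_2$ belong to different factors. The only entries above
the diagonal that vanish identically on $\me_\ga$ are the $x_{i,-i}$. The $(n,-n)$-entry of $x^{2n-2}$ is
\[
  (x_{2,1}x_{1,-2}+x_{2,-1}x_{-1,-2})\prod\nolimits_{i=2}^{n-1}x_{i+1,i}\,x_{-i,-i-1} .
\]
The four entries in parentheses are independent coordinates on $\me_\ga$. Hence a general
$x\in\me_\ga$ has a Jordan block of size $2n-1$. It is subregular, and $e=1$ by Theorem~\ref{thm:lagr}.

\smallskip\noindent
{\bf 2.} {\it $G=SO_N$ or $Sp_N$, and $H$ has a large factor.} By $s$-regularity, the weights of $K$ in
$\BC^k$ are distinct, except that the zero weight may be double if $G=SO_N$ with $N$ even.

In the orthogonal case, $\gt k$ contains no matrix of rank one. By Theorem~\ref{thm:delta}, $e(GL_k/K)$
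is $1$ if the zero weight is double, and $0$ otherwise. In the symplectic case, part~1 shows that
$e(GL_k/K)$ is $1$ if $K$ is a product of at least two standard symplectic groups, of total rank $k/2$,
and $0$ otherwise. Thus $e=0$ except for Nos.\,9 and 3, where $e\le1$ and $(S')^o$ is a torus.

In these two cases, $2d=\dim G-\dim G_{p-k}-k$. All elements of $\me$ have rank at most $2k$. Among the
nilpotent orbits of rank at most $2k$, there is a largest one in the closure order. Its partition is
$(2k+1,1^{p-k-1})$ for $SO_N$. For $Sp_N$, it is $(2k,2,1^{p-k-2})$, or $(2k)$ if $p=k$. This orbit has
dimension $2d$. So, to prove that $e=1$, it suffices to show that $x^{2k-1}=0$ for all $x\in\me_\ga$.

Write $x=\left(\begin{smallmatrix}0&A\\ A'&M\end{smallmatrix}\right)$ with respect to
$\BC^p\oplus\BC^k$. Both $M$ and $A'A$ raise the $\ga$-weights of $\BC^k$. In the orthogonal case, there
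are $k-1$ distinct weights. In the symplectic case, the entry joining the two middle weights vanishes for
$M$, as $M\in\gt k^\perp$, and for $A'A$, as $A'A\in\Lambda^2\BC^k$. In both cases, any product of $k-1$
factors $M$ or $A'A$ is zero. Every term in the block expansion of $x^{2k-1}$ contains such a product.

\smallskip\noindent
{\bf 3.} {\it $G=SO_N$ or $Sp_N$, and $H$ has no large factor.} Now Lemma~\ref{lm:BCD} applies, and we go
through its exceptions, identifying $\h$ by means of \eqref{eq:enl}.

{\sf (a)} \ Here $\h=\bigoplus\gt{sp}_{2n_i}$. For two summands, the pair is symmetric. Otherwise we have
No.\,3, with all $2n_i<n$. By \eqref{eq:ave}, $S^o$ is a torus, so $e\ge1$.

Index a symplectic basis as in part~1. Choose $\ga$ so that $v_1,v_2,v_3$ belong to three different factors
and each $v_i,v_{i+1}$ belong to different factors. (Rotate a cyclic arrangement with no equal neighbours.)
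For $x\in\me_\ga$, we have $x_{i,-i}=(x^2)_{i,-i}=0$. It follows that the $(n,-n)$-entry of $x^{2n-3}$ is
\[
   \pm2\,x_{3,2}\,(x_{3,1}x_{1,-2}+x_{3,-1}x_{-1,-2})\prod\nolimits_{i=3}^{n-1}x_{i+1,i}^2 ,
\]
which is nonzero for general $x$. The sum of the short simple root vectors lies in $\me_\ga$ and has rank
$2n-2$. Hence a general $x\in\me_\ga$ has the subregular Jordan type $(2n-2,2)$, and $e=1$.

{\sf (b)} \ The pair is No.\,4, No.\,5, or one of the spherical pairs $(\gt{so}_7,\rG_2)$ and
$(\gt{so}_9,\gt{spin}_7)$. In Nos.\,4 and 5, $H$ has codimension one in the spherical subgroup $GL_n$, which
has an avoiding vector. So $S^o$ is a torus and $1\le e\le c\le1$.

{\sf (c)} \ Here $\h$ is $\gt{gl}_n$, $\gt{sl}_n$, or $\gt{spin}_7\subset\gt{so}_8$. These are spherical,
except for No.\,6, which is covered by \eqref{eq:c1}.

{\sf (d)} \ The pair is No.\,7, No.\,8, No.\,10, or one of the spherical pairs $(\gt{so}_8,\rG_2)$ and
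$(\gt{so}_{10},\gt{spin}_7\oplus\gt{so}_2)$. No.\,10 is covered by \eqref{eq:c1}. In Nos.\,7 and 8, $H$ lies
in $GL_{n-1}\times SO_2$, which has an avoiding vector. So $S^o$ is a torus and $e\ge1$. In No.\,7, $\me$
has the summand $\gt{so}_{2n-1}/\gt{sl}_{n-1}$, for which $\min f(\ga)=1$ by {\sf (b)} and \eqref{eq:f}.
Hence $e=1$. The nullcone of No.\,8 contains that of No.\,7, so $e=1$ there as well.

\smallskip\noindent
{\bf 4.} {\it $G$ is exceptional.} We go through the list in Proposition~\ref{prop:exc}. For
\[
 (\rG_2,\rA_2),\quad(\rF_4,\rB_4),\quad(\rE_6,\rD_5),\quad(\rE_7,\rD_6{+}\rA_1),\quad(\rE_8,\rE_7{+}\rA_1),
\]
the subgroup $H$ is spherical. For $(\rF_4,\rD_4)$ and $(\rE_7,\rE_6)$, the pair is No.\,11 or No.\,15,
both covered by \eqref{eq:c1}, or the symmetric pair $(\rE_7,\rE_6\oplus\te_1)$.

For $(\rE_7,\rD_6)$ and $(\rE_8,\rE_7)$, $s$-regularity forces $\h=\h_1\oplus\te_1$, where $\h_1$ has root
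system $\Psi$. It lies in the symmetric subalgebra $\h'=\h_1\oplus\gt{sl}_2$; we mark the objects attached
to $\h'$ with primes. Each simple ideal of $\es'$ has Dynkin index $1$ in $\g$, so it lies in $\h_1$ or
equals the summand $\gt{sl}_2$. The latter is impossible, as this summand has no fixed vectors in $\me'$.
Since $\h_1$ acts trivially on $\me/\me'$, we get $\dim U_S\ge\dim U_{S'}$. By Corollary~\ref{cl:mono},
$\dim\NH\ge d'\ge d$. Thus $e=0$.

There remains $(\rE_6,\rD_4)$, where $\dim U=36$. By Lemma~\ref{lm:D4}, the space $E$ contains no avoiding
vector exactly when it is orthogonal to some $a_i$. If $\dim E=5$, then $\h$ is $\rD_4\oplus\te_1$
(No.\,12) or $\rB_4\oplus\te_1$. If $\dim E=4$, then $\h$ is $\rD_4$, $\rB_4$, or the symmetric subalgebra
$\rF_4$. In Nos.\,12 and 14, $H$ lies in a Levi subgroup of type $\rD_4$, which has an avoiding vector. So
$d=36$ for these two pairs.

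For $\rB_4\oplus\te_1$, we have $c=1$ and $e=0$ (Section~\ref{subs:c1}). By \eqref{eq:d}, $\dim B_S=2$, so
the nullcone has dimension at least $35$. By Corollary~\ref{cl:mono}, the same holds for No.\,12, and $e=1$
there.

If $\dim E=4$, then $\te_H$ is a Cartan subalgebra of $\rF_4$, and $\Psi$ consists of the roots fixed by the
corresponding involution. For any regular $\ga\in E$, this involution acts on the simple roots as the
diagram symmetry. Hence $\ap_2,\ap_4\in\Psi$, and $\me_\ga$ lies in the nilradical of a parabolic
subalgebra of type $\rA_2$. By Theorem~\ref{thm:lagr}, $\dim\NH\le33$. For $\h=\rB_4$, we have
$\dim B_S=c\le2$ by \eqref{eq:d}, so $d\ge35$. Thus $2\le e\le c\le2$ and $\dim\NH=33$. By
Corollary~\ref{cl:mono}, $\dim\NH=33$ for $\h=\rD_4$ too, and $e=3$.
\end{proof}

\section{The case of an arbitrary reductive group}
\label{sect:red}

\noindent
Let $\g_1,\dots,\g_m$ be the simple ideals of $\g$, with projections $\pr_i:\g\to\g_i$. Put
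\[
  \gt k_i=[\h,\h]\cap\g_i,\qquad \h_i=\gt k_i+\pr_i(\te_H) .
\]
If $H$ is $s$-regular, then $\h_i$ is an $s$-regular reductive subalgebra of $\g_i$. Let $e_i$ be the
excess of the pair $(\g_i,\h_i)$, which is given by Theorem~\ref{thm:main}.

\begin{thm}   \label{thm:red}
Let $G/H$ be any affine homogeneous space of a connected reductive group.
\begin{itemize}
\item[\sf (i)] If $H$ is $s$-regular, then $e(G/H)=e_1+\dots+e_m$.
\item[\sf (ii)] One has $\dif\NH=c$ if and only if $H$ is $s$-regular and no pair $(\g_i,\h_i)$ occurs in
Table~\ref{tab:main}.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:delta}, it suffices to prove {\sf (i)}. Write $\h=\gt k_0\oplus\gt k_1\oplus\dots\oplus
\gt k_m$, a sum of ideals. For $i\ge1$, the nontrivial $\gt k_i$-isotypic components of $\me$ lie in
$\g_i$, and they are the same as for the pair $(\g_i,\h_i)$. Each simple ideal of $\gt k_0$ projects
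injectively to at least two of the $\g_i$. Hence $\me$ has a summand isomorphic to $[\gt k_0,\gt k_0]$.

For general $x\in\me$, the component in this summand has a toral stabiliser in $\gt k_0$. Therefore
$\dim U_S=\sum\dim U_{S_i}$, where $S_i$ refers to $(\g_i,\h_i)$. For general $x\in\me_\ga$, this
component is regular nilpotent, so it lies in a unique Borel subalgebra of $\gt k_0$. Therefore
$f(\ga)=\sum f_i(\pr_i\ga)$. By \eqref{eq:f}, it remains to show that one $\ga$ minimises all the $f_i$.

Let $z$ be a general rational coweight in $\te_H\cap\gt k_0$, and put
$\h_i^z=\gt k_i\oplus\BC\pr_i(z)$. This subalgebra is obtained from $\h_i$ by replacing the centre, if it
is nonzero, with a general line. The replacement changes neither $s$-regularity, nor $\dim U_{S_i}$, nor
the values of $f_i$. By inspection of Table~\ref{tab:main}, it does not change the excess either. Indeed, a
centre occurs only in Nos.\,8, 9, and 12. In Nos.\,8 and 12, the semisimple part allows only finitely many
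centres, and in No.\,9, a general line has the same zero weights as the whole centre.

So $f_i$ attains its minimum at some $\ga_i+t_i\pr_i(z)$, where $\ga_i\in\gt k_i$. As $f_i$ is locally
constant, we may assume that $t_i\ne0$. Since $f_i(-\ga)=f_i(\ga)$, we may rescale so that $t_i=1$. Then
$\ga=z+\sum\ga_i$ is as required.
\end{proof}

\begin{cl}
If $\rk H=\rk G$, then $c-\dif\NH$ is the number of $i$ such that $(\g_i,\h\cap\g_i)$ is No.\,3 or No.\,11
of Table~\ref{tab:main}. In particular, $\dim\NH=\dim\me-c-r$ for every Levi subgroup $H$.
\end{cl}

\begin{rmk}
For subgroups that are not $s$-regular, $e-\delta$ can be arbitrarily large, even if $G$ is simple. For
$SL_{p+k}/SL_p$ with $p\ge2k$, the morphism $\pi$ is equidimensional \cite{S78b}, and
$e=c=k(k-1)=2\delta$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AVE} E.M.~Andreev, E.B.~Vinberg, A.G.~Elashvili, Orbits of greatest dimension in semi-simple
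linear Lie groups, {\it Funct. Anal. Appl.} {\bf 1} (1967), 257--261.

\bibitem{Bo} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{CG} N.~Chriss, V.~Ginzburg, {\it Representation theory and complex geometry}, Birkh\"auser,
Boston, 1997.

\bibitem{D} E.B.~Dynkin, Semisimple subalgebras of semisimple Lie algebras, {\it Amer. Math. Soc. Transl.
Ser.~2} {\bf 6} (1957), 111--244.

\bibitem{Kn} F.~Knop, Weylgruppe und Momentabbildung, {\it Invent. Math.} {\bf 99} (1990), 1--23.

\bibitem{KR} B.~Kostant, S.~Rallis, Orbits and representations associated with symmetric spaces,
{\it Amer. J. Math.} {\bf 93} (1971), 753--809.

\bibitem{Kr} M.~Kr\"amer, Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen,
{\it Compositio Math.} {\bf 38} (1979), 129--153.

\bibitem{P90} D.~Panyushev, Complexity and rank of homogeneous spaces, {\it Geom. Dedicata} {\bf 34}
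(1990), 249--269.

\bibitem{P92} D.~Panyushev, Complexity of quasiaffine homogeneous varieties, $t$-decompositions, and affine
homogeneous spaces of complexity~1, {\it Adv. Soviet Math.} {\bf 8} (1992), 151--166.

\bibitem{P95} D.~Panyushev, Good properties of algebras of invariants and defect of linear
representations, {\it J. Lie Theory} {\bf 5} (1995), 81--99.

\bibitem{P24} D.~Panyushev, Orbits and invariants for coisotropy representations, arXiv:2405.01897.

\bibitem{Pe} A.~Petukhov, Support varieties of $(\g,\gt k)$-modules of finite type, arXiv:1101.0472.

\bibitem{R} R.W.~Richardson, Irreducible components of the nullcone, {\it Contemp. Math.} {\bf 88} (1989),
409--434.

\bibitem{S78a} G.W.~Schwarz, Representations of simple Lie groups with regular rings of invariants,
{\it Invent. Math.} {\bf 49} (1978), 167--191.

\bibitem{S78b} G.W.~Schwarz, Representations of simple Lie groups with a free module of covariants,
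{\it Invent. Math.} {\bf 50} (1978), 1--12.

\bibitem{VP} E.B.~Vinberg, V.L.~Popov, Invariant theory, in: {\it Algebraic Geometry IV}, Encyclopaedia
Math. Sci. {\bf 55}, Springer, Berlin, 1994.

\bibitem{V} D.A.~Vogan, Gelfand--Kirillov dimension for Harish-Chandra modules, {\it Invent. Math.}
{\bf 48} (1978), 75--98.

\end{thebibliography}
\end{document}
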